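\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\N}{\mathcal{N}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Achievable Negativities for Many Qubits and for Large Qudits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A monogamy inequality excludes some ways of sharing entanglement, but it need not tell us which ways are possible. For negativity, Allen and Meyer found the achievable set for pure states of three qubits and conjectured it for three qudits. We extend their necessary and sufficient inequality to one qubit sharing entanglement with any number of others. We then settle their conjecture. It is false in every dimension $D\geq3$, yet it is correct up to an additive constant that depends neither on $D$ nor on the number of parties, and no error vanishing with $D$ is possible. It follows that large systems share negativity linearly, with a sharp correction of order $\sqrt D$. We also find the optimal exponent, $2/3$, with which a third party decouples as two parties approach the full negativity.
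\end{abstract}

\maketitle

A quantum system that is strongly entangled with one partner has little entanglement left for any other. This restriction, monogamy, is one of the clearest differences between quantum and classical correlations~\cite{HHHH}. Its first quantitative form was a bound on the concurrences of three qubits~\cite{CKW}, later extended to any number of qubits~\cite{OV},
\begin{equation}\label{ckw}
\mathcal C^2_{A|B_1\cdots B_n}\geq\sum_{i=1}^n\mathcal C^2_{A|B_i}.
\end{equation}
Qutrits already violate it~\cite{Ou}.

Negativity~\cite{VW}, which is computable in every dimension, has fared better. It obeys \eqref{ckw} for pure states of qubits~\cite{OF}. He and Vidal conjectured that it does so for three parties of any size~\cite{HV}, Audenaert proved a special case~\cite{Aud}, and Lyu has recently proved the full three-party statement~\cite{Lyu}.

Satisfying this quadratic law does not make a list of negativities achievable. Allen and Meyer showed that the true boundary for pure states of three qubits is a tighter polynomial surface, traced out by the $W$ class~\cite{AM}. They carried these states over to qudits and conjectured that the resulting surface is again the boundary. This would make the law linear, rather than quadratic, in large dimension. Two questions remain from their work. What happens with more than two partners, and is the qudit surface correct?

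This Letter answers both. For qubits we obtain the exact achievable set for any number of partners, Eq.~\eqref{main}. For qudits we give states beyond the conjectured surface for every $D\geq3$, and prove that no state exceeds it by more than an absolute constant, Eq.~\eqref{near}. Since the negativities range up to $D-1$, this locates the boundary to relative accuracy $O(1/D)$, whereas the quadratic law is off by as much as a factor $\sqrt2$. Finally, Eq.~\eqref{cusp} gives the sharp behavior at the edge where our counterexamples lie.

We normalize negativity as $\|\rho^{T_A}\|_1-1$, and abbreviate $\N_i=\N_{A|B_i}$ and $\N=\N_{A|B_1\cdots B_n}$. All systems are finite dimensional. A pure state with Schmidt coefficients $\sigma_j$ across $A|B_1\cdots B_n$ has $1+\N=S^2$, where $S=\sum_j\sigma_j$. Monotonicity gives $\N_i\leq\N$~\cite{VW}.

We begin with qubits. Let $\rho_A$ have eigenvalues $d^2\geq s^2$. We will show that every state of $n+1$ qubits, pure or mixed, satisfies
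\begin{equation}\label{main}
\sum_{i=1}^n\N_i\,\frac{\N_i+2s^2}{\N_i+2d^2}\leq2s^2 .
\end{equation}
For pure states, $2d^2$ and $2s^2$ equal $1\pm\sqrt{1-\N^2}$, and for $n\geq2$ the condition is also sufficient. When $n=2$, clearing denominators gives exactly the inequality of Ref.~\cite{AM}.

Write $\rho_i=\rho_{AB_i}$. For two qubits, $\rho_i^{T_A}$ has the same spectrum as $\rho_A\otimes I-\rho_i$, and it has at most one negative eigenvalue~\cite{STV}. Therefore
\begin{equation}\label{top}
\N_i=2\max\{0,\lambda_{\max}(\rho_i-\rho_A\otimes I)\}.
\end{equation}
The main work is the special case
\begin{equation}\label{lin}
\rho_A=I/2\quad\Longrightarrow\quad\sum_i\N_i\leq1 .
\end{equation}
Here \eqref{top} reads $\N_i=\max\{0,2\lambda_{\max}(\rho_i)-1\}$, as is known for qubit channels~\cite{PBG}, so \eqref{lin} is a constraint on marginal eigenvalues. For pure states of three qubits it is a polygon inequality~\cite{HSS}. With singlet overlaps in place of largest eigenvalues it is the star-graph bound~\cite{KKR,AGM}. The difficulty is that the top eigenvectors can be partially entangled, each in a different Schmidt basis.

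To prove \eqref{lin}, add a purifying system of fixed dimension, and let $\psi$ maximize $T=\sum_i\N_i$ among pure states with $\rho_A=I/2$. Suppose that $T>1$. Parties with $\N_i=0$ are absorbed into the purifying system. For the others, let $P_i$ project onto a top eigenvector of $\rho_i$. Its eigenvalue $(1+\N_i)/2$ exceeds $1/2$, so the eigenvector is entangled. After a unitary on $B_i$,
\begin{equation*}
P_i=G_i(1-\Pi_i)G_i=M_i-W_i,\qquad W_i=G_i\Pi_iG_i .
\end{equation*}
Here $\Pi_i$ swaps $A$ with $B_i$, the matrix $G_i>0$ acts on $A$, and $M_i=G_i^2$ has unit trace. Let $\tr'$ be the trace over everything except $A$. The eigenvalue equation gives $\tr'(P_i\ket\psi\bra\psi)=(1+\N_i)M_i/2$, that is,
\begin{equation}\label{stat}
\tr'\bigl(W_i\ket\psi\bra\psi\bigr)=-\N_iM_i\rho_A .
\end{equation}

No unitary on the complement of $A$ can increase $\sum_i\langle P_i\rangle$, since it would then increase $T$. Let $\mathcal V$ be the two-dimensional support of $\psi$ in that complement. Such unitaries can move $\psi$ in every direction in $\mathbb C^2\otimes\mathcal V^\perp$, so $\sum_iP_i\psi$ lies in $\mathbb C^2\otimes\mathcal V$. Hence $\sum_iW_i\psi=-K\psi$ for an operator $K$ on $A$. Equation~\eqref{stat} identifies it as $K=\sum_i\N_iM_i$, which is positive definite with trace $T$.

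Now replace $\psi$ by the unit vector along $K^{1/2}\psi$. Replace $W_i$ by $K^{-1/2}W_iK^{-1/2}$ and $M_i$ by $K^{-1/2}M_iK^{-1/2}$, and keep the numbers $\N_i$ at their old values. Then $\rho_A=K/T$, Eq.~\eqref{stat} still holds, and
\begin{equation}\label{gauge}
\Bigl(1+\sum_iW_i\Bigr)\psi=0,\qquad \tr(M_i\rho_A)=1/T .
\end{equation}
By polar decomposition and another unitary on $B_i$, we again have $W_i=G_i\Pi_iG_i$ with $G_i=M_i^{1/2}$.

Let $G_i'$ be the same matrix as $G_i$, acting on $B_i$. Then also $W_i=G_i'\Pi_iG_i'$. The operators $P_i'=G_i'(1-\Pi_i)G_i'$ satisfy $W_iP_i'=-M_iP_i'$. Three qubits have no antisymmetric state, so
\begin{equation*}
\Pi_i\Pi_j+\Pi_j\Pi_i=\Pi_i+\Pi_j+\Pi_{ij}-1\qquad(i\neq j),
\end{equation*}
where $\Pi_{ij}$ swaps $B_i$ with $B_j$. Consequently
\begin{equation*}
W_iP_j'+W_jP_i'+\text{h.c.}=2G_i'G_j'(1-\Pi_{ij})G_i'G_j'\geq0 .
\end{equation*}
Taking the inner product of the first equation in \eqref{gauge} with $\sum_jP_j'\psi$ and dropping these terms, we find
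\begin{equation}\label{neg}
\sum_i\Re\bra\psi(1-M_i)P_i'\ket\psi\leq0 .
\end{equation}

We now show that every term of \eqref{neg} is positive. Fix $i$, and use on both qubits a basis in which $M_i=\operatorname{diag}(a,b)$. Let $\mu_0,\mu_1$ be the diagonal entries of $\rho_A$. Put $p=\bra{01}\rho_i\ket{01}$, $p'=\bra{10}\rho_i\ket{10}$ and $\zeta=-\sqrt{ab}\,\Re\bra{01}\rho_i\ket{10}$. The diagonal entries of \eqref{stat} say that
\begin{equation*}
ap+\zeta=(1+\N_i)a\mu_0,\qquad bp'+\zeta=(1+\N_i)b\mu_1 .
\end{equation*}
Positivity of $\rho_i$ requires $\zeta^2\leq(ap)(bp')$. Since $a\mu_0+b\mu_1=1/T$, this becomes $\zeta\leq(1+\N_i)Tab\mu_0\mu_1$. The $i$th term of \eqref{neg} is therefore
\begin{align*}
&(1-a)(bp+\zeta)+(1-b)(ap'+\zeta)\\
&\quad=(1+\N_i)(b\mu_0+a\mu_1-ab)-\zeta(a-b)^2/(ab)\\
&\quad\geq(1+\N_i)\bigl[b\mu_0+a\mu_1-T(a-b)^2\mu_0\mu_1-ab\bigr]\\
&\quad=(1+\N_i)\,ab\,(T-1)>0 .
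\end{align*}
The last equality uses $(a\mu_0+b\mu_1)(b\mu_0+a\mu_1)=ab+(a-b)^2\mu_0\mu_1$. This contradicts \eqref{neg} and proves \eqref{lin}.

A local filter now gives the general case. We may assume $s>0$, since otherwise all $\N_i$ vanish. Applying $(2\rho_A)^{-1/2}$ produces a state with $A$ maximally mixed, the canonical state of Ref.~\cite{MJJR}. Its negativities $t_i$ obey $\sum_it_i\leq1$. The operator $J_i=\rho_A^{-1/2}\rho_i\rho_A^{-1/2}$ has $\tr_{B_i}J_i=I$ and $\lambda_{\max}(J_i)\leq1+t_i$.

Suppose that $x=\N_i/2>0$. By \eqref{top}, $(\rho_A+x)^{-1/2}\rho_i(\rho_A+x)^{-1/2}$ has a unit eigenvector $e$ with eigenvalue one. Hence $J_i\geq\ket w\bra w$ for $w=\rho_A^{-1/2}(\rho_A+x)^{1/2}e$. Let $p_0,p_1$ be the squared norms of the components of $w$ along the eigenvectors of $\rho_A$. Then $p_0\leq1$ and $p_0+p_1\leq1+t_i$. As $d\geq s$,
\begin{equation*}
1=\frac{p_0d^2}{d^2+x}+\frac{p_1s^2}{s^2+x}\leq\frac{d^2}{d^2+x}+\frac{t_is^2}{s^2+x}.
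\end{equation*}
In other words,
\begin{equation}\label{g}
g(x):=x\,\frac{x+s^2}{x+d^2}\leq s^2t_i .
\end{equation}
Summing over $i$ proves \eqref{main}.

Sufficiency for $n=2$ was shown in Ref.~\cite{AM}. For $n\geq3$, let the numbers $\N_i=2x_i\geq0$ satisfy \eqref{main}. By the intermediate value theorem there is a $\beta\in[0,s^2]$ for which the numbers $b_i^2=x_i(x_i+\beta)/(x_i+d^2)$ sum to $\beta$. Consider
\begin{equation*}
d\ket0\ket{0\cdots0}+\sum_ib_i\ket1\ket{1_i}+\sqrt{s^2-\beta}\,\ket1\ket{1\cdots1},
\end{equation*}
where $\ket{j_i}$ has $B_i$ in state $j$ and the other partners in state $0$. The only block of $\rho_i^{T_A}$ that can fail to be positive is $\left(\begin{smallmatrix}\beta-b_i^2&db_i\\db_i&0\end{smallmatrix}\right)$, and its lower eigenvalue is $-x_i$. Thus \eqref{main} describes the whole achievable set. For example, setting all $\N_i$ equal and optimizing over $s$ shows that the largest negativity a qubit can have with each of $n$ others is $2/(n+2\sqrt n-1)$.

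We turn to qudits. Given $0<\N\leq D-1$, define $d\geq s>0$ by $d+(D-1)s=S$ and $d^2+(D-1)s^2=1$. Explicitly,
\begin{equation*}
d=\frac SD+\sqrt{\Bigl(1-\frac1D\Bigr)\Bigl(1-\frac{S^2}D\Bigr)},\qquad u:=S-d .
\end{equation*}
For $D=2$ this agrees with our earlier notation. The boundary states of Ref.~\cite{AM}, written for $n$ partners, are
\begin{equation}\label{W}
d\ket0\ket{0\cdots0}+s\sum_{i=1}^n\sum_{j=1}^{D-1}\sqrt{t_i}\,\ket j\ket{j_i},\qquad\sum_it_i=1 .
\end{equation}

It will help to let the amplitudes depend on $j$. For a state $d\ket{000}+\sum_{j\geq1}(b_j\ket{jj0}+a_j\ket{j0j})$ with nonnegative amplitudes, $\rho_{AB}^{T_A}$ splits into blocks of size at most two. They give
\begin{equation}\label{gen}
\N_{A|B}=\sum_{j\neq l}b_jb_l+\sum_j\Bigl(\sqrt{a_j^4+4d^2b_j^2}-a_j^2\Bigr).
\end{equation}
In particular $1+\N_{A|B}\geq(d+\sum_jb_j)^2$. Exchanging $a$ and $b$ gives $\N_{A|C}$. The states \eqref{W} therefore have $\N_i=f(t_i)$, where
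\begin{equation}\label{f}
1+f(t)=d^2+u^2t+\sqrt{(1-d^2)^2(1-t)^2+4d^2u^2t}\,.
\end{equation}
Equivalently, $f(t)=(D-1)[(D-2)s^2t+2g^{-1}(s^2t)]$. The quadratic under the root in \eqref{f} has real zeros because $d\geq s$, so $f$ is concave. It increases from $f(0)=0$ to $f(1)=\N$, and
\begin{equation}\label{fb}
0\leq1+f(t)-(d+u\sqrt t)^2\leq(1-d^2)(1-t).
\end{equation}
The conjecture of Allen and Meyer is that the achievable set for pure states of three qudits is the region $\mathcal W_D$ in which, for some $t\in[0,1]$,
\begin{equation}\label{conj}
\N_{A|B}\leq f(1-t),\qquad\N_{A|C}\leq f(t).
\end{equation}

They fill this region with the states $d\ket{000}+\sum_j(a\ket{j0j}+b\ket{jj0}+c\ket{jjj})$. We check that none of these leaves $\mathcal W_D$, so that a violation of \eqref{conj} lies outside their entire family. Put $s^2=a^2+b^2+c^2$ and $s^2t=a^2+c^2/2$. They find $\N_{A|C}=(D-1)[(D-2)a^2+2x]$, where $-x$ is the least eigenvalue of
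\begin{equation*}
\begin{pmatrix}0&ad&0\\ad&b^2&bc\\0&bc&a^2+c^2\end{pmatrix}.
\end{equation*}
For $x>0$ the characteristic equation rearranges to $g(x)=a^2+a^2c^2/(x+a^2)$. If $d\geq s$, then $x\geq g(x)\geq a^2$, so $g(x)\leq s^2t$ and $\N_{A|C}\leq f(t)$. If instead the amplitudes have $d<s$, note that $x$ is convex in $d$, vanishes at $d=0$, and is at most $s^2t$ at $d=s$. Hence $x\leq dst$ and $\N_{A|C}\leq t\N\leq f(t)$. The same argument gives $\N_{A|B}\leq f(1-t)$.

To disprove the conjecture, let $\delta=\N-\N_{A|B}$. By concavity, \eqref{conj} implies
\begin{equation}\label{slope}
\N_{A|C}\leq\frac{f'(0)}{f'(1)}\,\delta\leq\frac{4D}{\N}\,\delta,
\end{equation}
since $f'(0)=(D-2)(1-d^2)+2(D-1)d^2\leq2D$ and $f'(1)=uS\geq\N/2$. For $D=3$ and $\N=1$ the ratio $f'(0)/f'(1)$ is $11/2$. However, the qutrit state
\begin{equation*}
\frac{90\ket{000}+40\ket{110}+\sqrt{99}\,\ket{220}+\ket{202}}{\sqrt{9800}}
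\end{equation*}
has $\N=1$, and \eqref{gen} gives
\begin{align*}
9800\,\N_{A|C}&=\sqrt{42201}-99>106,\\
9800\,\delta&\leq140^2-(130+\sqrt{99})^2<15 .
\end{align*}
Thus $\N_{A|C}>7\delta$. The gain comes from sharing only a level with a small Schmidt coefficient.

The same mechanism works uniformly in $D\geq3$. Let $m=\lfloor(D-1)/2\rfloor$ and $0<\epsilon\leq1/2$. Put $b=\epsilon/\sqrt m$ and $a=\sqrt2\,b^2$, and normalize
\begin{equation}\label{ce}
\ket{000}+\sum_{j=1}^m\frac{\ket{jj0}}{\sqrt m}+\sum_{j=m+1}^{2m}\bigl(b\ket{jj0}+a\ket{j0j}\bigr).
\end{equation}
Its squared norm $Z$ lies between $2$ and $3$. Before normalization, its Schmidt coefficients sum to at most $3\sqrt m$, and $\sqrt{a^2+b^2}-b\leq b^3$. Hence $Z\delta\leq6\sqrt m\,mb^3$. Equation~\eqref{gen} also gives $Z\N_{A|C}\geq2mb^2$, while $Z\N\geq m+1$. Altogether,
\begin{equation}\label{ceb}
\N\geq D/6,\qquad\delta\leq3\epsilon^3,\qquad\N_{A|C}\geq2\epsilon^2/3 ,
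\end{equation}
which violates \eqref{slope} for small $\epsilon$.

Suppose that a point of $\mathcal W_D$ were within $\gamma=10^{-7}$ of this triple in each coordinate. That point would have $\N\geq D/7$, so \eqref{slope} would force $2\epsilon^2/3-\gamma\leq28(3\epsilon^3+2\gamma)$. This is false at $\epsilon=1/200$. The conjecture therefore fails for every $D\geq3$, by an amount that does not tend to zero as $D$ grows.

We next show that it never fails by more than a constant. Consider any pure state with Schmidt rank at most $D$ across $A|B_1\cdots B_n$, with partners of arbitrary dimension. We claim that there are $t_i\geq0$ with $\sum_it_i=1$ such that, for all $i$,
\begin{equation}\label{near}
\N_i\leq f(t_i)+C,\qquad C=\begin{cases}7,&n=2,\\63,&\text{any }n.\end{cases}
\end{equation}
The proof turns the negativities into expectation values of nearly orthogonal operators and derives a Bessel-type inequality for them. The model for this is singlet monogamy, where the operators are projectors onto maximally entangled states~\cite{KKR}. Like Lyu~\cite{Lyu}, we start from optimal witnesses written in the Schmidt basis.

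Write $\psi=\sum_j\sigma_j\ket j\ket{e_j}$ and restrict $A$ to the support of $\rho_A$. Let $\tau=\operatorname{diag}(\tau_j)$ be a positive definite density matrix on $A$, to be chosen later, with $\max_j\tau_j\leq k$ and $\tr\tau^2\leq q$. For an operator $U$ with blocks $U_{jl}=\bra jU\ket l$, define
\begin{equation*}
\widehat U=\tau^{1/2}U^{T_A}\tau^{1/2}=\sum_{jl}\sqrt{\tau_j\tau_l}\,\ket j\bra l\otimes U_{lj}.
\end{equation*}
If $U$ acts on $AB$ and $V$ on $AC$, with $B$ and $C$ disjoint, then
\begin{equation}\label{three}
\begin{gathered}
\|\widehat U\|\leq\|U\|,\qquad\widehat U\widehat V=\widehat{V\tau U},\\
\|\widehat U\widehat V\widehat U\|\leq q\|U\|^2\|V\|.
\end{gathered}
\end{equation}
For the first relation, Cauchy--Schwarz and $\tr\tau=1$ give $\|\widehat U\|\leq\max_{jl}\|U_{jl}\|$. The second holds because the blocks of $U$ commute with those of $V$.

For the third, take $U$ and $V$ to be contractions. Apart from the factor $\sqrt{\tau_j\tau_l}$, the $(j,l)$ block of the product is $\sum_{pr}\tau_p\tau_rY_{pr}\otimes V_{rp}$, where $Y=U\ket j\bra lU$ is a contraction. It suffices to bound this block by $q$. Between unit vectors with Schmidt forms $\sum_\nu\eta_\nu\ket{b'_\nu c'_\nu}$ and $\sum_\mu\xi_\mu\ket{b_\mu c_\mu}$, its matrix element is
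\begin{equation*}
\sum_{pr\mu\nu}\tau_p\tau_r\eta_\nu\xi_\mu\,\bra{p\,b'_\nu}Y\ket{r\,b_\mu}\,\bra{r\,c'_\nu}V\ket{p\,c_\mu}.
\end{equation*}
Apply Cauchy--Schwarz with the weights $\tau_p\tau_r\eta_\nu\xi_\mu$. The squared moduli of the entries of a contraction form a doubly substochastic matrix, which has norm at most one. The vectors $(\tau_p\eta_\nu)$ and $(\tau_r\xi_\mu)$ have norm at most $\sqrt q$. Each of the two resulting sums is thus at most $q$, proving \eqref{three}.

Choose Hermitian unitaries $U_i$ on $AB_i$ with $\tr(U_i\rho_i^{T_A})=1+\N_i$, and set
\begin{gather*}
X_i=\widehat{U_i},\qquad\phi=\tau^{-1/2}\psi,\qquad F_i=\sqrt{1+\N_i},\\
L=\sum_iF_i,\qquad Q=\sum_iF_i^2 .
\end{gather*}
Then $\bra\phi X_i\ket\phi=F_i^2$ and $1\leq F_i\leq S$. For a word $w=i_1\cdots i_l$ of distinct letters, let $X_w=X_{i_1}\cdots X_{i_l}$. Equation~\eqref{three} gives
\begin{equation}\label{words}
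\|X_w\|\leq k^{l-1},\qquad\|X_wX_{i_1}\|\leq qk^{l-2},
\end{equation}
the latter for $l\geq2$.

The Bessel-type inequality we need is
\begin{equation}\label{b2}
Q\leq\|\phi\|^2+k(L^2-Q)+qL^2
\end{equation}
for two partners. For any $n$ with $\theta=nk<1/2$, it is
\begin{equation}\label{bn}
Q\leq\|\phi\|^2+k'(L^2-Q)+q'Q,
\end{equation}
where $k'=k/[(1-\theta)(1-2\theta)]$ and $q'=nq/(1-2\theta)$. To prove these, put $\kappa_i=[k(L-F_i)+qL]/F_i$ in the first case and $\kappa_i=k'(L-F_i)/F_i+q'$ in the second. Let $\alpha_i=\max\{0,1-\kappa_i\}$. Both inequalities follow from $\sum_i\alpha_iX_i\leq1$ by taking the expectation in $\phi$.

Suppose that this operator has an eigenvalue $\Lambda>1$, with unit eigenvector $v$. Put $\beta_i=\alpha_i/\Lambda$ and $v_i=\beta_iX_iv$, so that $v=\sum_iv_i$. Choose $i$ to maximize $\|v_i\|/F_i$. Then $v_i\neq0$, so $\beta_i<\alpha_i=1-\kappa_i$. The vector $r=v_i-\beta_iX_iv_i$ therefore has $\|r\|>\kappa_i\|v_i\|$. The choice of $i$ also gives
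\begin{equation}\label{max}
\sum_{j\neq i}\|v_j\|\leq\frac{L-F_i}{F_i}\|v_i\|,\qquad1\leq\frac L{F_i}\|v_i\|.
\end{equation}
For $n=2$, with $j$ the other partner,
\begin{equation*}
r=\beta_i\beta_jX_iX_jv_j+\beta_i^2\beta_jX_iX_jX_iv .
\end{equation*}
Thus $\|r\|\leq k\|v_j\|+q\leq\kappa_i\|v_i\|$, a contradiction.

For general $n$, let $\beta_w$ be the product of the $\beta_j$ over the letters of $w$. Iterating the identity $X_wv=\sum_{j\in w}X_wv_j+\sum_{j\notin w}\beta_jX_{wj}v$ gives the finite expansion
\begin{equation*}
r=\sum_w\beta_wX_w\Bigl(\beta_iX_iv_i+r+\sum_{j\in w,\,j\neq i}v_j\Bigr).
\end{equation*}
The sum is over words of $l\geq2$ distinct letters that start with $i$. There are at most $n^{l-1}$ of length $l$, and at most $(l-1)n^{l-2}$ of these contain a given $j\neq i$. By \eqref{words},
\begin{equation*}
\|r\|\leq\frac{nq\|v_i\|+\theta\|r\|}{1-\theta}+\frac k{(1-\theta)^2}\sum_{j\neq i}\|v_j\|.
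\end{equation*}
With \eqref{max} this again gives $\|r\|\leq\kappa_i\|v_i\|$. Hence \eqref{b2} and \eqref{bn} hold.

We now choose $\tau$ by flattening the top of the Schmidt spectrum. Pad the spectrum with zeros to length $D$, and let $\bar\sigma=S/D$. Let $p$ be the Euclidean norm of the positive part of $(\sigma_j-\bar\sigma)_j$. If $p>0$, the negative part has at most $D-1$ entries, whose moduli sum to at least $p$. Thus $1-S^2/D\geq p^2D/(D-1)$, which says $p\leq d-\bar\sigma$. In particular, $\bar\sigma\leq1/S\leq\max_j\sigma_j\leq d$.

For $h\in[1/S,d]$, put
\begin{gather*}
y_j=\max\{0,\sigma_j-h\},\qquad\omega=\sum_jy_j,\qquad z=S-\omega,\\
\tau_j=(\sigma_j-y_j)/z,\qquad k=h/z .
\end{gather*}
If $y\neq0$, then $p^2\geq\sum_{y_j>0}(y_j+h-\bar\sigma)^2\geq(\|y\|+h-\bar\sigma)^2$. So in all cases $\|y\|\leq d-h$. Since $y_j\leq\sigma_j^2/(4h)$, we have $3S/4\leq z\leq S$. Moreover $\sum_j(\sigma_j-y_j)^2\leq1-2h\omega\leq z^2/S^2$, so we may take $q=1/S^2$. Finally, $\sigma_j^2/(\sigma_j-y_j)=\sigma_j+y_j+y_j^2/h$ gives
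\begin{align}
\|\phi\|^2&=S^2-\omega^2+\|y\|^2/k\nonumber\\
&\leq S^2-\omega^2+(d-kz)^2/k\nonumber\\
&=u^2-(d-\omega)^2+d^2/k+kz^2 .\label{phi}
\end{align}

If $Q<S^2$, then $Q-2dL\leq Q-2d\sqrt Q\leq u^2$, which is stronger than the bounds we are about to derive. So assume $Q\geq S^2$, and hence $L\geq S$. The parameter $k$ depends continuously on $h$, and equals $d/S\geq d/L$ at $h=d$. We can therefore arrange one of two cases:
\begin{equation*}
\text{(i) }k=\frac dL;\qquad\text{(ii) }h=\frac1S\ \text{ and }\ \frac dL<k\leq\frac4{3S^2}.
\end{equation*}

For $n=2$ we have $qL^2\leq4$, so \eqref{b2} and \eqref{phi} give
\begin{equation*}
Q-2dL-u^2\leq4+k\bigl[(L-d/k)^2+z^2-Q\bigr].
\end{equation*}
In case (i) the bracket is at most zero. In case (ii), $z\leq d/k<L$ and $Q\geq L^2/2$ bound it by $(L-2z)^2/2$. Since $z\leq L\leq3z$ and $k=1/(Sz)$, the last term is then at most $1/2$. Therefore
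\begin{equation}\label{two}
(F_1-d)^2+(F_2-d)^2\leq u^2+13/2 .
\end{equation}

For general $n$, keep only partners with $F_i\geq8$. The others are spectators, and $n$, $L$ and $Q$ now refer to those kept. Suppose first that $Q\leq3S^2$. Then $\theta\leq1/8$ in case (i) and $\theta\leq1/16$ in case (ii). Hence $k'\leq(1+5\theta)k$ and $q'Q\leq4n$, and \eqref{bn} and \eqref{phi} give
\begin{equation*}
Q\leq u^2+d^2/k+(1+5\theta)kL^2+4n .
\end{equation*}
In case (i) the two middle terms equal $2dL+5nd^2$. In case (ii) we have $d^2/k\leq dL$ and $kL^2\leq knQ\leq4n$. Either way,
\begin{equation*}
Q\leq u^2+2dL+10n .
\end{equation*}
Since $L\leq Q/8$ and $n\leq Q/64$, this implies $Q<2S^2$. Each further partner adds at most $S^2$ to $Q$. Introducing them one at a time, we see that the assumption $Q\leq3S^2$ never fails. Thus
\begin{equation}\label{many}
\sum_i(F_i-d)^2\leq u^2+11n .
\end{equation}

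To finish, set $t_i=0$ if $\N_i\leq C$, and otherwise define $t_i$ by $d+u\sqrt{t_i}=\sqrt{F_i^2-C}$. In the latter case,
\begin{align*}
(F_i-d)^2-u^2t_i&=C-2d\Bigl(F_i-\sqrt{F_i^2-C}\Bigr)\\
&\geq\bigl(\sqrt{C+1}-1\bigr)^2 .
\end{align*}
This exceeds $13/4$ for $C=7$ and exceeds $11$ for $C=63$. If at most one $t_i$ is nonzero, then $\sum_it_i\leq1$ because $F_i\leq S$. Otherwise the same conclusion follows from \eqref{two} or \eqref{many}. By \eqref{fb}, $f(t_i)\geq\N_i-C$. Raising one $t_i$ so that the sum is one completes the proof of \eqref{near}.

The large-dimension law now follows. Summing \eqref{fb} gives $\sum_if(t_i)\leq\N+2du(\sqrt n-1)$, and $2du=2d\sqrt{(D-1)(1-d^2)}\leq\sqrt{D-1}$. Hence
\begin{equation}\label{asym}
\sum_i\N_{A|B_i}\leq\N_{A|B_1\cdots B_n}+(\sqrt n-1)\sqrt{D-1}+Cn .
\end{equation}
This proves the asymptotically linear monogamy conjectured in Ref.~\cite{AM}, for any fixed number of partners. The square-root term and its coefficient are sharp: by \eqref{fb}, the states \eqref{W} with $t_i=1/n$ and $d^2=1/2$ come within $(C+1/2)n$ of equality.

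An additive constant says nothing about the edge where $\delta$ and $\N_{A|C}$ are both small. At $\delta=0$, the disentangling theorem of He and Vidal forces $\N_{A|C}=0$~\cite{HV}. Lyu's inequality gives $\N_{A|C}\leq\sqrt{2\N\delta}$, while the conjecture would have given the linear bound \eqref{slope}. The correct exponent lies between these. Every pure state of $ABC$ with Schmidt rank at most $D$ across $A|BC$ obeys
\begin{equation}\label{cusp}
\N_{A|C}\leq2\delta+6\Bigl(\frac{D\,\delta^2}{1+\N}\Bigr)^{1/3}.
\end{equation}
By \eqref{ceb}, the states \eqref{ce} attain this up to an absolute constant factor, for every $D\geq3$ and arbitrarily small $\delta$.

To prove \eqref{cusp}, let $U$ be the Hermitian unitary chosen above for $AB$. Since $1+\N_{A|B}=\sum_{jl}\sigma_j\sigma_l\bra{j\,e_l}U\ket{l\,e_j}$,
\begin{equation*}
2\delta=\sum_{jl}\sigma_j\sigma_l\bigl\|U\ket{l\,e_j}-\ket{j\,e_l}\bigr\|^2 .
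\end{equation*}
So for some $l$, the vectors $\Delta_j=U\ket{l\,e_j}-\ket{j\,e_l}$ satisfy $\sum_j\sigma_j\|\Delta_j\|^2\leq2\delta/S$. Give $B$ an ancilla $A'$, of the same dimension as $A$, in the state $\ket l$, and apply $U$ to $A'B$. This leaves $\rho_{AC}$ unchanged and produces the state
\begin{equation*}
\sum_j\sigma_j\ket j_A\bigl(\ket j_{A'}\ket{e_l}+\Delta_j\bigr).
\end{equation*}

Write $\Delta_j=\sum_p\ket p_{A'}\Delta_{jp}$, and regard vectors of $BC$ as matrices with rows indexed by $C$. Then
\begin{equation*}
\rho_{AC}^{T_A}=\sum_j\bigl(Y_jY_j^\dagger+Z_jY_j^\dagger+Y_jZ_j^\dagger\bigr)+R^{T_A},
\end{equation*}
where $Y_j=\sigma_j\ket j\otimes e_l$, $Z_j=\sum_p\sigma_p\ket p\otimes\Delta_{jp}$, and $R$ is the $AC$ marginal of the vector $\sum_j\sigma_j\ket j\Delta_j$. In Hilbert--Schmidt norm, $\|Y_j\|_2=\sigma_j$ and $\|Z_j\|_2\leq\|\Delta_j\|$.

The $j$th term is bounded below both by $-Z_jZ_j^\dagger$ and by $Z_jY_j^\dagger+Y_jZ_j^\dagger$. The trace of its negative part is therefore at most
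\begin{equation*}
\min\{\|\Delta_j\|^2,\,2\sigma_j\|\Delta_j\|\}\leq\bigl(2\sigma_j\|\Delta_j\|^2\bigr)^{2/3}.
\end{equation*}
By H\"older's inequality, these sum to at most $D^{1/3}(4\delta/S)^{2/3}$. The last term has nonnegative trace, and its trace norm is at most $(\sum_j\sigma_j\|\Delta_j\|)^2\leq2\delta$, so it contributes at most $\delta$. The trace of the negative part is subadditive, and $\N_{A|C}$ is twice that trace. Since $2\cdot4^{2/3}<6$, this proves \eqref{cusp}.

In summary, the $W$ class gives the exact limits on how one qubit shares negativity with any number of others. The reason is a linear constraint on the largest eigenvalues of the two-qubit marginals, which establishes for qubits the link with marginal problems that Allen and Meyer suspected for qudits. In every higher dimension their surface is not the boundary, but the largest distance from an achievable triple to $\mathcal W_D$, measured coordinatewise, lies between $10^{-7}$ and $7$. We have not optimized these constants, and we have not found the exact boundary for $D\geq3$. Equations~\eqref{ceb} and \eqref{cusp} show that any formula for it must have a two-thirds power law at its edge.

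\end{document}
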